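\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}

\begin{document}
\title[Propagation of chaos without curse of dimensionality]{Propagation of chaos for Boltzmann type equations without curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle approximations of nonlinear equations in which the intensity of the noise is the law of the solution. The coefficients are only Lipschitz, and the noise may be degenerate and of infinite variation. The usual couplings compare a law with an empirical measure and give the rate $N^{-1/d}$ for $N$ particles in large dimension $d$. We prove that the law of a particle is within quadratic Wasserstein distance $C(d\log N/N)^{1/4}$ of the solution, with $C$ independent of $d$, and that $(d/N)^{1/4}$ is a lower bound for this class of equations. In particular the classical rate $N^{-1/2}$ is false here. The result covers both Nanbu and Kac systems and gives explicit rates in Hilbert spaces. It rests on a decoupling lemma: an observation carrying an information $I$ can be made independent of the whole system at a transport cost of order $\sqrt{I/N}$ per particle.
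\end{abstract}
\maketitle
\parindent 0pt
\parskip 4pt

\section{Introduction}

Since Tanaka~\cite{Ta}, Boltzmann type equations have been represented by stochastic equations whose noise has an intensity that depends on the law of the solution. Alfonsi and Bally~\cite{AB} constructed the associated flows with the sewing lemma when the jumps have finite variation. Alfonsi, Bally and Caramellino~\cite{ABC} adapted L\^e's stochastic sewing lemma~\cite{Le} to the Wasserstein space, and so treated compensated jumps and martingale measures in a Hilbert space, with Lipschitz coefficients. In practice these flows are computed with $N$ interacting particles, and one would like to know how large $N$ has to be.

For McKean--Vlasov diffusions whose coefficients are averages of Lipschitz kernels, Sznitman's coupling~\cite{Sz} gives the error $N^{-1/2}$ in every dimension. This coupling is not available when the law enters through an intensity. A particle then jumps according to one partner, and this partner has to be matched with a sample of the limit law. The matching is usually done by optimal transport, see Fontbona, Gu\'erin and M\'el\'eard~\cite{FGM}, Fournier and Mischler~\cite{FM}, Cortez and Fontbona~\cite{CF} and~\cite{AB}. Its cost is at least the Wasserstein distance between a law and an empirical measure, which is of order $N^{-1/d}$ in large dimension~\cite{FG} and may be logarithmic in a Hilbert space~\cite{Lei}. The methods that avoid this cost use more structure: a bounded jump rate, which enters the constants exponentially~\cite{GM}, a purely Gaussian noise~\cite{Fo}, a nondegenerate one~\cite{La}, or a differentiable limit flow~\cite{MM,CST}. To our knowledge, no rate with an exponent independent of $d$ was known under Lipschitz assumptions alone.

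The aim of this paper is to find the true rate. Consider the equations of~\cite{ABC} in $\R^d$ in which the law enters through the intensities and through an averaged drift. Let $\mu_t$ be the solution and $\rho_t$ the law of one particle. We prove that, for $4\le d\le N$,
\begin{equation}\label{intro}
c\Big(\frac dN\Big)^{1/4}\le \sup W_2(\rho_1,\mu_1)\le C\Big(\frac dN\log\Big(e+\frac Nd\Big)\Big)^{1/4}.
\end{equation}
The supremum is over all equations with given (large enough) Lipschitz and fourth moment bounds, and $c,C>0$ depend on neither $d$ nor $N$. Thus $N/d\to\infty$ is necessary and sufficient for the convergence to be uniform over the class, whereas the empirical measure needs a number of particles exponential in $d$. The upper bound also holds for averages of a Lipschitz function over the particles. The exponent $1/4$ cannot be improved, either for a fixed equation in the plane or by another algorithm based on $N$ samples of the initial law. When the jumps have a finite $p$-variation, $1\le p\le 2$, the optimal exponent is $1/(2p)$.

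Let us explain the method. We never compare the limit with an empirical measure. The evolution of $\rho_t$ only involves the conditional law of a partner given the current position of the particle, as in the BBGKY hierarchy or in Gy\"ongy's projection~\cite{Gy}. If this position is blurred by a small Gaussian noise, it carries an information of order $d\log N$. Our decoupling lemma states that conditioning on an observation with information $I$ moves a typical particle by a transport cost of order $\sqrt{I/N}$ at most. Hence the partner can be replaced, at a small cost, by a variable that is exactly independent of the blurred position. A Gronwall argument concludes.

The proof of the lemma combines Marton's sequential coupling~\cite{Ma} with the coupling of increments used in~\cite{Ta,ABC}. Bounding the effect of a conditioning by a mutual information is an idea from statistics, see Russo and Zou~\cite{RZ} and Xu and Raginsky~\cite{XR}, and related arguments are used for mean field Gibbs measures~\cite{El}. What is new here is the use of these tools to close the hierarchy in Wasserstein distance.

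Three limitations should be mentioned. The logarithmic gap in~\eqref{intro} remains open. The constants depend on the time horizon. For Nanbu systems with $d\le4$, the usual coupling already gives the exponent $1/4$.

Section~\ref{Sec2} states the decoupling lemma and proves the upper bound for general binary collisions, with constants that do not depend on the collision rate. Section~\ref{Sec3} applies it to the equations of~\cite{ABC}, proves the lower bounds and gives examples. Two proofs are deferred to the appendix.

\section{Decoupling lemma and propagation of chaos}\label{Sec2}

We fix a separable Hilbert space $H$ and numbers $p\in[1,2]$, $T>0$, $L\ge1$ and $h\in(0,1]$. The letter $C$ denotes constants that depend only on $p$, $T$ and $L$. In particular they do not depend on $H$, $h$ or $N$. We write $\cL(X)$ for the law of $X$ and $W_p$ for the Wasserstein distance on $H$. On $H^m$ we use the distance $W_{p,m}$ associated with the cost $\frac1m\sum_{i}|x_i-y_i|^p$. Probability spaces are enlarged when needed.

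\begin{definition}
A collision kernel is a Borel family $q(x,v)$, $x,v\in H$, of probability measures on $H\times H$ such that $q(v,x)$ is the image of $q(x,v)$ under $(\xi,\eta)\mapsto(\eta,\xi)$. A collision turns $(x,v)$ into $(x+\xi,v+\eta)$, where $(\xi,\eta)\sim q(x,v)$.
\end{definition}

Each particle will collide at rate $1/h$. We make two assumptions on $q$ and on the initial law $\mu_0$.
\begin{itemize}
\item[\textbf{L}] \textbf{[Lipschitz coupling]} There is a Borel family $\widehat q(x,v,x',v')$ of couplings of $(\xi,\eta)\sim q(x,v)$ and $(\xi',\eta')\sim q(x',v')$ under which, with $R=|x-x'|+|v-v'|$,
$$|\E(\xi-\xi')|\le LhR,\qquad \E|\xi-\xi'|^p\le LhR^p,$$
and the same bounds hold for $\eta-\eta'$.
\item[\textbf{G}] \textbf{[Growth]} We have $\int|x|^{2p}\mu_0(dx)\le L$ and, for $(\xi,\eta)\sim q(x,v)$ and $w=w(x,v)=1+|x|+|v|$,
$$|\E\xi|\le Lhw,\qquad \E|\xi|^p\le Lhw^p,\qquad \E|\xi|^{2p}\le Lhw^{2p}.$$
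\end{itemize}

For a measure $\mu$, let $\mu^+$ be the image of $\mu(dx)\mu(dv)q(x,v)(d\xi,d\eta)$ under $x+\xi$. The limit equation is $h\,\partial_t\mu_t=\mu_t^+-\mu_t$, that is
\begin{equation}\label{flow}
\mu_t=e^{-t/h}\mu_0+\frac1h\int_0^te^{-(t-s)/h}\mu_s^+\,ds .
\end{equation}
It has a unique solution in probability measures, since $\mu\mapsto\mu^+$ is Lipschitz in total variation. The solution is the increasing limit of the Picard iterates started from $0$. By \textbf{G}, $\int(1+|x|^p)d\mu^+\le C\int(1+|x|^p)d\mu$ for sub-probability measures, so the moment of order $p$ of $\mu_t$ is locally bounded.

The particle system $X_t=(X^1_t,\dots,X^N_t)$, $N\ge2$, starts from $\mu_0^{\otimes N}$, and each unordered pair collides at rate $1/((N-1)h)$. Both particles may move, as in Kac's system. Nanbu's system, in which only one of them moves, is a special case. The system is exchangeable, and we set $\rho_t=\cL(X^1_t)$.

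We will use two elementary inequalities. Let $J(u)=p|u|^{p-2}u$, with $J(0)=0$. This map is $(p-1)$-H\"older with constant $2^{2-p}p$, so that
\begin{equation}\label{smooth}
|u+a|^p\le|u|^p+\<J(u),a\>+2|a|^p,\qquad u,a\in H .
\end{equation}
By Young's inequality, it follows that for a random vector $\alpha$,
\begin{equation}\label{onestep}
\E|u+\alpha|^p\le(1+h)|u|^p+h\,|h^{-1}\E\alpha|^p+2\,\E|\alpha|^p .
\end{equation}

\subsection{The decoupling lemma}

We first work with the embedded chain $(Z_k)_{k\ge0}$ on $H^N$. It starts from $\mu_0^{\otimes N}$, and at each step a uniformly chosen ordered pair of distinct particles collides. One step corresponds to the time $\delta=2h/N$.

\begin{lemma}\label{moments}
Assume \textbf{G} and $n\delta\le T$. Then, with $S^i=\sum_{k=1}^n|Z^i_k-Z^i_{k-1}|^p$,
$$\E\max_{k\le n}|Z^i_k|^{2p}+\E (S^i)^2\le C .$$
\end{lemma}

An \emph{observation} of $Z_n$ is a random variable $Y$, with values in a Polish space, whose conditional law given the whole chain has a density $g(Z_n,\cdot)$ with respect to a fixed $\sigma$-finite measure. Its mutual information with $Z_n$ is
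$$I=\E\log\frac{g(Z_n,Y)}{\bar g(Y)},\qquad \bar g(y)=\E\, g(Z_n,y).$$

\begin{lemma}[Decoupling lemma]\label{decoupling}
Assume \textbf{L}, \textbf{G} and $n\delta\le T$. For any observation $Y$ of $Z_n$ there is a random variable $Z'\sim\cL(Z_n)$, independent of $Y$, such that
$$\frac1N\sum_{i=1}^N\E|Z^i_n-Z'^{\,i}|^p\le C\sqrt{\frac IN}.$$
\end{lemma}

Both lemmas are proved in Appendix~\ref{App}. We now choose the observations. Let $\Pi$ be an orthogonal projection of $H$ of finite rank $d\ge1$, and $\Pi^\perp=\mathrm{Id}-\Pi$. Let $G,G_1,G_2,\dots$ be centred Gaussian vectors of $\Pi H$ with covariance $(\varsigma^2/d)\,\mathrm{Id}$, where $\varsigma^2=\min(1,d/N)$. They are independent of each other and of the particles. We set
\begin{equation}\label{eps}
\varepsilon_m=\sqrt{\frac{md}N\log\Big(e+\frac Nd\Big)},\qquad\text{so that}\quad \E|G|^p\le\varsigma\le\varepsilon_1 .
\end{equation}

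\begin{proposition}\label{prop}
Assume \textbf{L} and \textbf{G}, and let $t\le T$. Then $\E|X_t^1|^{2p}\le C$, and the following holds.
\begin{itemize}
\item[(a)] Let $1\le m\le N/2$ and $Y_i=\Pi X^i_t+G_i$. There is $V'\sim\rho_t$, independent of $(Y_1,\dots,Y_m)$, such that $\E|X^{m+1}_t-V'|^p\le C\varepsilon_m$.
\item[(b)] Let $Y\in\{-1,1\}$ be a function of $X_t$. There is $X'\sim\cL(X_t)$, independent of $Y$, such that $\frac1N\sum_i\E|X^i_t-X'^{\,i}|^p\le CN^{-1/2}$.
\end{itemize}
\end{proposition}

\textbf{Proof.} For $a\in(0,1]$, the kernel $(1-a)\delta_{(0,0)}+aq$ satisfies \textbf{L} and \textbf{G} with $ah$ in place of $h$ and the same $L$. Let $Z^a$ be the state of its chain after $n=\lfloor Nt/(2ah)\rfloor$ steps. The number of steps that use $q$ is binomial, and it converges to a Poisson variable with mean $Nt/(2h)$ as $a\to0$. Hence $\cL(Z^a)\to\cL(X_t)$ in total variation, and the moment bound follows from Lemma~\ref{moments}.

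Let $Y^a$ be obtained from $Z^a$ in the way $Y=(Y_1,\dots,Y_m)$ is obtained from $X_t$ in case (a), or in the way $Y$ is in case (b). In case (b), $I\le\log2$. In case (a), let $M\ge1$ be the bound on $\E|Z^{a,i}|^2$ given by Lemma~\ref{moments}. The Gaussian law maximises the entropy for a given second moment, so
$$I\le\frac{md}2\log\Big(1+\frac M{\varsigma^2}\Big)\le Cmd\log\Big(e+\frac Nd\Big).$$
Lemma~\ref{decoupling} provides triples $(Z^a,Y^a,Z'^{\,a})$, whose laws are tight. In a limit point $(X_t,Y,X')$, the pair $(X_t,Y)$ has the required law and $X'\sim\cL(X_t)$ is independent of $Y$. By lower semicontinuity, $\frac1N\sum_i\E|X_t^i-X'^{\,i}|^p$ is at most $CN^{-1/2}$ in case (b) and at most $C\varepsilon_m$ in case (a).

It remains to conclude in case (a). Take an independent index $j$, uniform on $\{m+1,\dots,N\}$, and set $V'=X'^{\,j}$. Then $V'\sim\rho_t$ is independent of $Y$, and $\E|X_t^j-V'|^p\le 2C\varepsilon_m$. By exchangeability, $(X^1_t,\dots,X^m_t,X^j_t,Y)$ has the law of $(X^1_t,\dots,X^{m+1}_t,Y)$. $\square$

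\subsection{Speed of convergence}

The part of the limit dynamics that $\Pi$ does not see is measured by
\begin{align*}
\kappa(t)&=\iint\Big(|h^{-1}\E\,\Pi^\perp\xi|^p+h^{-1}\E|\Pi^\perp\xi|^p\Big)\mu_t(dx)\mu_t(dv),\\
\tau&=\int|\Pi^\perp x|^p\mu_0(dx)+\int_0^T\kappa(t)\,dt ,
\end{align*}
where $(\xi,\eta)\sim q(x,v)$ under the expectations. If $H=\R^d$ we take $\Pi=\mathrm{Id}$, and $\tau=0$. In general $\tau\to0$ as $\Pi$ increases to the identity, by dominated convergence.

\begin{theorem}\label{main}
Assume \textbf{L} and \textbf{G}. For $t\le T$, $1\le m\le N/2$ and every orthogonal projection $\Pi$ of rank $d\ge1$,
\begin{equation}\label{main1}
W_{p,m}^p\big(\cL(X^1_t,\dots,X^m_t),\mu_t^{\otimes m}\big)\le C(\varepsilon_m+\tau).
\end{equation}
Moreover, for every $1$-Lipschitz function $\varphi:H\to\R$,
\begin{equation}\label{main2}
\E\Big|\frac1N\sum_{i=1}^N\varphi(X^i_t)-\int\varphi\,d\mu_t\Big|\le C(\varepsilon_1+\tau)^{1/p}.
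\end{equation}
The constant $C$ depends only on $p$, $T$ and $L$.
\end{theorem}

\textbf{Proof. Step 1 [a blurred distance]} For a law $\rho$, let $\rho^G$ be the law of $\Pi U+G$, where $U\sim\rho$ is independent of $G$. We set
$$\Phi(\rho,\mu)=W_p^p(\rho^G,\mu^G)+\int|\Pi^\perp x|^p(\rho+\mu)(dx),\qquad \Phi(t)=\Phi(\rho_t,\mu_t).$$
The function $\Phi(t)$ is locally bounded. By the triangle inequality and~\eqref{eps},
\begin{equation}\label{unblur}
W_p^p(\rho_t,\mu_t)\le C(\Phi(t)+\varepsilon_1).
\end{equation}
Let $\rho_s^*$ be the law of $X^1_s+\xi$, where $(\xi,\eta)\sim q(X^1_s,X^2_s)$ given $X_s$. Particle $1$ collides at rate $1/h$ with a uniform partner. So $\rho_t$ satisfies~\eqref{flow} with $\rho_s^*$ in place of $\mu_s^+$. The functional $\Phi$ is jointly convex by Kantorovich duality, and therefore
\begin{equation}\label{duhamel}
\Phi(t)\le e^{-t/h}\Phi(0)+\frac1h\int_0^te^{-(t-s)/h}\Phi(\rho^*_s,\mu_s^+)\,ds .
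\end{equation}

\textbf{Step 2 [one collision]} We fix $s\le T$ and write $X=X^1_s$, $V=X^2_s$ and $Y=\Pi X+G$. We construct four objects in turn. Each draw uses new independent randomness.
\begin{enumerate}
\item By Proposition~\ref{prop}(a), there is $V'\sim\rho_s$, independent of $Y$, with $\E|V-V'|^p\le C\varepsilon_1$.
\item Given $V'$, we draw $\bar V\sim\mu_s$ so that $\E|V'-\bar V|^p=W_p^p(\rho_s,\mu_s)$.
\item Given $Y$, we draw $(\bar X,\bar G)\sim\mu_s\otimes\cL(G)$ so that $\bar Y=\Pi\bar X+\bar G$ satisfies $\E|Y-\bar Y|^p=W_p^p(\rho_s^G,\mu_s^G)$.
\item Given all this, we draw $((\xi,\eta),(\bar\xi,\bar\eta))$ from $\widehat q(X,V,\bar X,\bar V)$.
\end{enumerate}
The pair $(\bar X,\bar G)$ is built from $Y$ only, and $\bar V$ is built from $V'$ only. Since $Y$ and $V'$ are independent, the variables $\bar X$, $\bar G$ and $\bar V$ are mutually independent. This is the key point of the proof. The conditional law of $\bar\xi$ given the first three items depends only on $(\bar X,\bar V)$. Hence $\bar X+\bar\xi$ has law $\mu_s^+$ and is independent of $\bar G$. In the same way, $X+\xi$ has law $\rho^*_s$ and is independent of $G$. Consequently
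$$\Phi(\rho_s^*,\mu_s^+)\le\E|Y-\bar Y+\Pi(\xi-\bar\xi)|^p+\E|\Pi^\perp(X+\xi)|^p+\E|\Pi^\perp(\bar X+\bar\xi)|^p .$$
Let $R=|X-\bar X|+|V-\bar V|$. We apply~\eqref{onestep} to each of the three terms, conditionally on the first three items, and we use \textbf{L}. In the second term we write $\xi=\bar\xi+(\xi-\bar\xi)$. As $(\bar X,\bar V)\sim\mu_s\otimes\mu_s$, this gives
$$\Phi(\rho_s^*,\mu_s^+)\le(1+h)\Phi(s)+Ch\big(\E R^p+\kappa(s)\big).$$
Now $X-\bar X=(Y-\bar Y)-G+\bar G+\Pi^\perp X-\Pi^\perp\bar X$. With~\eqref{eps} and~\eqref{unblur} we get $\E R^p\le C(\Phi(s)+\varepsilon_1)$, and so
\begin{equation}\label{collision}
\Phi(\rho_s^*,\mu_s^+)\le(1+Ch)\Phi(s)+Ch\big(\varepsilon_1+\kappa(s)\big).
\end{equation}

\textbf{Step 3 [one particle]} We insert~\eqref{collision} in~\eqref{duhamel} and apply Gronwall's lemma to $e^{t/h}\Phi(t)$. The factors $e^{t/h}$ cancel, and we obtain
\begin{equation}\label{Phi}
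\Phi(t)\le e^{Ct}\Big(\Phi(0)+C\int_0^t(\varepsilon_1+\kappa(s))\,ds\Big)\le C(\varepsilon_1+\tau).
\end{equation}
Here we used $\Phi(0)=2\int|\Pi^\perp x|^pd\mu_0$. With~\eqref{unblur}, this proves~\eqref{main1} for $m=1$.

\textbf{Step 4 [several particles]} Let $Y_k=\Pi X^k_t+G_k$ for $k\le m$. By~\eqref{Phi}, $\E|X^k_t-Y_k|^p\le C(\varepsilon_1+\tau)$. By Proposition~\ref{prop}(a) and Step 3, for each $k$ there is $U_k\sim\mu_t$, independent of $(Y_1,\dots,Y_{k-1})$, such that $\E|Y_k-U_k|^p\le C(\varepsilon_m+\tau)$.

We draw $\bar X^k$ from the conditional law of $U_k$ given $(Y_1,\dots,Y_k)$, with new randomness for each $k$. Then $\bar X^k$ has the properties just stated for $U_k$. The variables $\bar X^1,\dots,\bar X^{k-1}$ are built from $Y_1,\dots,Y_{k-1}$ only, so $\bar X^k$ is independent of them. Thus $(\bar X^1,\dots,\bar X^m)\sim\mu_t^{\otimes m}$ and $\E|X^k_t-\bar X^k|^p\le C(\varepsilon_m+\tau)$. This is~\eqref{main1}.

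\textbf{Step 5 [averages]} Let $F(x)=\frac1N\sum_i\varphi(x^i)-\int\varphi\,d\rho_t$, and let $Y\in\{-1,1\}$ be the sign of $F(X_t)$. Take $X'$ from Proposition~\ref{prop}(b). Since $\E[YF(X')]=0$,
$$\E|F(X_t)|=\E\big[Y(F(X_t)-F(X'))\big]\le\frac1N\sum_i\E|X^i_t-X'^{\,i}|\le CN^{-1/(2p)}.$$
Together with $|\int\varphi\,d(\rho_t-\mu_t)|\le W_p(\rho_t,\mu_t)$, this gives~\eqref{main2}. $\square$

\section{Application to stochastic jump equations}\label{Sec3}

We now take $p=2$. Let $\nu$ be a $\sigma$-finite measure on a Lusin space $E$, and let $b:H\times H\to H$ and $c,\sigma:H\times E\times H\to H$ be measurable. We consider
\begin{align}
\bar X_t=\bar X_0&+\int_0^t\!\!\int_H b(v,\bar X_s)\mu_s(dv)\,ds+\int_0^t\!\!\int_{H\times E}\sigma(v,z,\bar X_s)W_\mu(dv,dz,ds)\notag\\
&+\int_0^t\!\!\int_{H\times E}c(v,z,\bar X_{s-})\widetilde\cN_\mu(dv,dz,ds),\qquad \mu_t=\cL(\bar X_t).\label{sde}
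\end{align}
Here $W_\mu$ is a Gaussian white noise and $\widetilde\cN_\mu$ is a compensated Poisson measure. Both have intensity $\mu_s(dv)\nu(dz)ds$, and they are independent of each other and of $\bar X_0$. The associated particle system starts from $\mu_0^{\otimes N}$ and solves
\begin{align}
X^i_t=X^i_0+\sum_{j\ne i}\Big(&\int_0^t\frac{b(X^j_s,X^i_s)}{N-1}\,ds+\int_0^t\!\!\int_E\sigma(X^j_s,z,X^i_s)W^{ij}(dz,ds)\notag\\
&+\int_0^t\!\!\int_Ec(X^j_{s-},z,X^i_{s-})\widetilde\cN^{ij}(dz,ds)\Big),\label{sys}
\end{align}
with independent noises of intensity $\nu(dz)ds/(N-1)$. We still write $\rho_t=\cL(X^1_t)$.

\subsection{Assumptions and main results}

\begin{itemize}
\item[\textbf{L}$'$] \textbf{[Lipschitz coefficients]} There is a function $K$ with $\int K^2d\nu\le L$ such that $|b(0,0)|\le L$, $|c(0,z,0)|+|\sigma(0,z,0)|\le K(z)$ and, with $R=|x-x'|+|v-v'|$,
\begin{gather*}
|b(v,x)-b(v',x')|\le LR,\\
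|c(v,z,x)-c(v',z,x')|+|\sigma(v,z,x)-\sigma(v',z,x')|\le K(z)R .
\end{gather*}
\item[\textbf{M}] \textbf{[Fourth moments]} We have $\int|c(v,z,x)|^4\nu(dz)\le Lw(x,v)^4$ and $\int|x|^4\mu_0(dx)\le L$.
\end{itemize}
Under \textbf{L}$'$, the system~\eqref{sys} is an It\^o equation with Lipschitz coefficients. By~\cite[Theorem~3.1]{ABC}, equation~\eqref{sde} has a weak solution with $W_2$-continuous marginals, and the marginals of such a solution are unique. In this section we set
\begin{align*}
\chi(v,x)&=|\Pi^\perp b(v,x)|^2+\int_E\big(|\Pi^\perp\sigma(v,z,x)|^2+|\Pi^\perp c(v,z,x)|^2\big)\nu(dz),\\
\tau&=\int|\Pi^\perp x|^2\mu_0(dx)+\int_0^T\!\!\iint\chi(v,x)\,\mu_t(dx)\mu_t(dv)\,dt .
\end{align*}

\begin{theorem}\label{upper}
Under \textbf{L}$'$ and \textbf{M}, the solutions of~\eqref{sde} and~\eqref{sys} satisfy~\eqref{main1} and~\eqref{main2} with $p=2$ and a constant depending only on $T$ and $L$. In particular, if $H=\R^d$,
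$$\sup_{t\le T}W_2(\rho_t,\mu_t)\le C\Big(\frac dN\log\Big(e+\frac Nd\Big)\Big)^{1/4}.$$
\end{theorem}

\begin{theorem}\label{lower}
There are equations of the form~\eqref{sde}, with $b=\sigma=0$ and satisfying \textbf{L}$'$ and \textbf{M} with $L=4$, that have the following properties.
\begin{itemize}
\item[(i)] For $2\le d<N$, there is an equation in $\R^{2d}$ such that
$$W_1(\rho_1,\mu_1)\ge\tfrac1{25}(d/N)^{1/4}.$$
\item[(ii)] There is one equation in $\R^2$, with one initial law, such that for every $\epsilon>0$,
$$\limsup_{N\to\infty}N^{1/4+\epsilon}\,W_1(\rho_1,\mu_1)=\infty .$$
\item[(iii)] For each $N$ there are an equation in $\R^2$, a $1$-Lipschitz function $\varphi$ and two initial laws with the following property. Every estimator of $\int\varphi\,d\mu_1$ based on $N$ independent samples of the initial law has a mean absolute error at least $N^{-1/4}/12$ for one of the two laws.
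\end{itemize}
\end{theorem}

Theorem~\ref{upper} and part (i) give~\eqref{intro}. To prove Theorem~\ref{upper}, we approximate~\eqref{sde} by a collision model that falls under Theorem~\ref{main}. We then let $h\to0$, by comparing Euler schemes.

\subsection{Step 1: a collision model}\label{Step1}

With noises $W$ and $\widetilde\cN$ of intensity $\nu(dz)ds$, we define the L\'evy process
$$\Lambda_s(v,x)=s\,b(v,x)+\int_0^s\!\!\int_E\sigma(v,z,x)W(dz,du)+\int_0^s\!\!\int_Ec(v,z,x)\widetilde\cN(dz,du).$$
For $h\in(0,1]$, let each particle $x$ pick a uniform partner $v$ at rate $1/h$, and jump by an independent copy of $\Lambda_h(v,x)$. This is the system of Section~\ref{Sec2}, with $h/2$ in place of $h$ and
$$q(x,v)=\tfrac12\,\cL(\Lambda_h(v,x))\otimes\delta_0+\tfrac12\,\delta_0\otimes\cL(\Lambda_h(x,v)).$$
We denote it by $X^h$, and its limit flow by $\mu^h$. The case $h=0$ will refer to~\eqref{sys} and~\eqref{sde}.

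We couple $q(x,v)$ and $q(x',v')$ by using the same noises and moving the same particle. The isometry formula and \textbf{L}$'$ then give \textbf{L} and the first two bounds on $\xi$ in \textbf{G}. The Burkholder--Davis--Gundy inequality in $H$, whose constants are universal~\cite{MR}, gives
$$\E|\Lambda_h|^4\le C\Big(h^4|b|^4+h^2\Big(\int(|\sigma|^2+|c|^2)d\nu\Big)^2+h\int|c|^4d\nu\Big)\le Chw^4 .$$
So \textbf{G} holds as well. Moreover $\kappa(t)\le2\iint\chi\,d\mu^h_t\,d\mu^h_t$. Theorem~\ref{main} therefore applies to $(X^h,\mu^h)$, uniformly in $h$.

The function $\sqrt\chi$ is Lipschitz, and the second moments of $\mu^h_t$ are bounded uniformly in $h$ and $t\le T$, by~\eqref{onestep} and Gronwall's lemma. Hence Theorem~\ref{upper} follows once we know that, for fixed $t\le T$ and $N$,
\begin{equation}\label{limit}
\mu^h_t\to\mu_t\quad\text{and}\quad\cL(X^h_t)\to\cL(X_t)\quad\text{in $W_2$, as }h\to0 .
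\end{equation}

\subsection{Step 2: proof of \eqref{limit}}\label{Step2}

The collision model is itself of the form~\eqref{sde}--\eqref{sys}. The drift $b$ is unchanged and $\sigma=0$. The space $E$ is the space of the noises, with $h^{-1}$ times their law, and $c$ is a jointly measurable version of $\Lambda_h$. For all $h\in[0,1]$, the coefficients are Lipschitz and of linear growth in $L^2(\nu)$, with constants independent of $h$.

Let $\psi^0_{v,x}$ be the characteristic exponent of $\Lambda(v,x)$, and $\psi^h_{v,x}=(e^{h\psi^0_{v,x}}-1)/h$. For $\delta\le T$ and a law $\pi$ with a second moment, let $P^h_\delta(x,\pi)$ be the law of $x+S$, where
$$\E e^{i\<u,S\>}=\exp\Big(\delta\int\psi^h_{v,x}(u)\,\pi(dv)\Big).$$
One Euler step for the limit equation maps $\mu$ to $\Theta^h_\delta\mu=\int P^h_\delta(x,\mu)\mu(dx)$. One Euler step for the particles is the kernel $\bigotimes_iP^h_\delta(x^i,\frac1{N-1}\sum_{j\ne i}\delta_{x^j})$.

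\emph{The Euler error is uniform in $h$.} Let $\delta=t/n$ and $[s]=\delta\lfloor s/\delta\rfloor$, and let $\pi_{k\delta}=(\Theta^h_\delta)^k\mu_0$. As in~\cite{ABC}, we choose a Borel map $(s,r)\mapsto(a_s(r),a_s'(r))$ that sends the Lebesgue measure on $(0,1)$, for each $s$, to an optimal coupling of $\mu^h_s$ and $\pi_{[s]}$. Such a choice exists by~\cite[Corollary~5.22]{Vi}.

We drive the equation and its Euler scheme by the same noises, of intensity $dr\,\nu(dz)\,ds$, replacing $v$ by $a_s(r)$ in the first and by $a'_s(r)$ in the second. The resulting processes $U$ and $U'$, started from the same variable, satisfy $U_s\sim\mu^h_s$ and $U'_{[s]}\sim\pi_{[s]}$. We have $W_2^2(\mu^h_s,\pi_{[s]})\le\E|U_s-U'_{[s]}|^2$ and $\E|U_s-U_{[s]}|^2\le C\delta$. The isometry formula thus gives
$$\E|U_s-U'_s|^2\le C\int_0^s\big(\E|U_{[u]}-U'_{[u]}|^2+\delta\big)du .$$
By Gronwall's lemma, $W_2^2(\mu^h_t,(\Theta^h_\delta)^n\mu_0)\le C\delta$ for all $h\in[0,1]$. The corresponding bound for the particles is the usual strong error estimate for the Euler scheme. The same coupling shows that
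\begin{equation}\label{lipP}
W_2^2\big(P^h_\delta(x,\pi),P^h_\delta(x',\pi')\big)\le C\big(|x-x'|^2+W_2^2(\pi,\pi')\big).
\end{equation}

\emph{The Euler steps converge.} Fix $x$, $\pi$ and $\delta$. We have $\psi^h\to\psi^0$ and $|\psi^h|\le|\psi^0|$, so the characteristic functions of $S$ converge as $h\to0$. The mean of $S$ does not depend on $h$. Its covariance is that of the case $h=0$ plus $h\delta\int b\otimes b\,d\pi$. Thus the laws are tight in $H$ and their second moments converge. It follows that $P^h_\delta(x,\pi)\to P^0_\delta(x,\pi)$ in $W_2$.

By~\eqref{lipP}, dominated convergence and induction on the number of steps, both Euler schemes converge in $W_2$ as $h\to0$ with $n$ fixed. Letting $n\to\infty$ afterwards proves~\eqref{limit}, and Theorem~\ref{upper}. $\square$

\subsection{Proof of the lower bounds}

A compensated Poisson variable lives on a shifted lattice, and the shift is proportional to the intensity. In the particle system the intensity has a relative error of order $N^{-1/2}$. With $\sqrt N$ jumps of size $N^{-1/4}$, this error moves the lattice by a fixed fraction of its mesh.

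We write $\|s\|$ for the distance from $s\in\R$ to $\Z$. Let $S$ be a multiple of a centred binomial variable, the binomial having variance $V\ge1/2$. Suppose that $s^2=\E S^2\le1/64$. The fourth central moment of the binomial is at most $3V^2+V\le5V^2$, so $\E S^4\le5s^4$ and $\E\|S\|^2\ge s^2-4\E S^4\ge s^2/2$. Now let $S_1,\dots,S_d$ have the law of $S$, not necessarily independent, and put $Q=\sum_k\|S_k\|^2$. H\"older's inequality gives
\begin{equation}\label{bin}
\E\sqrt Q\ge\frac{(\E Q)^{3/2}}{(\E Q^2)^{1/2}}\ge s\sqrt{d/40}.
\end{equation}

In all the examples a state is a pair $x=(y,u)$, where $y$ starts from $0$ and $u$ never moves. The second component of the partner $v$ is denoted by $u_*$.

\textbf{Proof of (i).} Let $y,u\in\R^d$, with $u$ uniform on the canonical basis $(e_k)$. Let $E$ be one point of mass $\lambda$, and $c(v,z,x)=(\ell u_*,0)$ with $\ell=\lambda^{-1/2}$. For the limit equation, $y_1$ belongs to the lattice $\Gamma=\prod_{k}\ell(\Z-\lambda/d)$. For particle $1$, the $k$-th coordinate of $y_1$ belongs to $\ell(\Z-\lambda n_k/(N-1))$, where $n_k$ is the number of other particles with $u=e_k$. Hence its distance to $\Gamma$ is $\ell\sqrt Q$, with
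$$S_k=\lambda\Big(\frac{n_k}{N-1}-\frac1d\Big).$$
The binomial variable $n_k$ has variance $V=\frac{N-1}d(1-\frac1d)\ge\frac12$. We choose $\lambda=(N-1)/(8\sqrt V)$, so that $s=1/8$ and $1/4\le\lambda\le\sqrt{2dN}/8$. Then \textbf{L}$'$ and \textbf{M} hold with $L=4$. Testing against the distance to $\Gamma$ and using~\eqref{bin}, we get
$$W_1(\rho_1,\mu_1)\ge\frac\ell8\sqrt{d/40}\ge\frac1{25}(d/N)^{1/4}.$$

\textbf{Proof of (ii).} Let $y,u\in\R$, with $u$ a Bernoulli variable of parameter $1/2$. Let $E=\{1,2,\dots\}$, $\nu(\{k\})=\lambda_k=(a_k/\ell_k)^2$ and $c(v,k,x)=(\ell_ku_*,0)$. We set $c_0=1/72$ and $a_1=1$. Inductively, we choose for $\ell_k$ a power of $2$ with $\ell_k\le a_k^k$, and we put $a_{k+1}=c_0\ell_k/8$. Then $\sum a_k^2\le2$ and $\ell_k\le1$, so \textbf{L}$'$ and \textbf{M} hold with $L=4$.

Let $A_k=\sum_{j\le k}\lambda_j\ell_j/\ell_k\ge\lambda_k\ge1$ and $N_k=1+\lceil16A_k^2\rceil$. Let $f$ be the frequency of $u=1$ among the partners of particle $1$, with $f=1/2$ for the limit equation. For $j\le k$, $\ell_j$ is an integer multiple of $\ell_k$. So $y_1$ is the sum of an element of $\ell_k(\Z-A_kf)$ and of the contribution of the indices $j>k$. This contribution has an $L^2$ norm at most $2a_{k+1}$.

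For $N=N_k$, the variable $S=A_k(f-1/2)$ has $1/128\le s^2\le1/64$, and~\eqref{bin} gives $\E\|S\|\ge c_0$. Testing against the distance to $\ell_k(\Z-A_k/2)$, we obtain
$$W_1(\rho_1,\mu_1)\ge c_0\ell_k-4a_{k+1}=c_0\ell_k/2 .$$
Finally $N_k^{-1/4}\le\lambda_k^{-1/2}=\ell_k/a_k\le\ell_k^{1-1/k}$, and $N_k\to\infty$ because $\ell_k\to0$. The claim follows.

\textbf{Proof of (iii).} Let $y,u\in\R$. Let $E$ be one point of mass $\lambda=2\sqrt N$, and $c=(\ell u_*,0)$ with $\ell=\lambda^{-1/2}$. Under the two initial laws, $u$ is a Bernoulli variable of parameter $\frac12\pm\gamma$, where $\gamma=1/(8\sqrt N)$. Let $\varphi$ be the distance from $y$ to $\ell(\Z-\lambda(\frac12+\gamma))$. Since $2\gamma\lambda=1/2$, the two values of $\int\varphi\,d\mu_1$ are $0$ and $\ell/2$.

The relative entropy between the two laws of the sample is at most $32N\gamma^2=1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. So the two mean errors of any estimator add up to at least $\ell/4$, and one of them is at least $\ell/8\ge N^{-1/4}/12$. $\square$

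\begin{remark}
The power of $N$ in Theorem~\ref{main} is optimal for every $p\in[1,2]$. Take $d=2$ and $\ell=\lambda^{-1/p}$ in the proof of (i). For $h\le\min(1,1/\lambda)$, the kernel of Section~\ref{Step1} satisfies \textbf{L} and \textbf{G} for the exponent $p$ with an absolute constant, because the centred Poisson law of parameter $\lambda h$ has absolute moments $O(\lambda h)$ of all orders in $[1,4]$. By~\eqref{limit}, for small $h$ the error $W_1$ is at least a constant times $\ell$, which is of order $N^{-1/(2p)}$.
\end{remark}

\begin{remark}
In~\cite{ABC} the coefficients may also be arbitrary $W_2$-Lipschitz functions of the law. No exponent independent of $d$ is possible in that generality. Take $\mu_0$ uniform on $[0,1]^d$, no noise, and the drift $W_2(\mu,\mu_0)e_1$. The limit is constant in time. But every measure with $N$ atoms is at distance at least $c_dN^{-1/d}$ from $\mu_0$, so the particles move in the direction $e_1$ at this speed at least.
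\end{remark}

\subsection{Examples}

\textbf{Kac's system for Maxwell molecules.} Let $H=\R^d$, $d\ge2$, and let $\beta$ be a measure on $(0,\pi]$ of finite mass $1/h\ge1$. With $k=x-v$, a collision is given by
$$\xi=-\eta=-\frac{1-\cos\theta}2\,k+\frac{\sin\theta}2\,|k|\,e ,$$
where $\theta\sim h\beta$ and $e$ is uniform on the unit sphere of $k^\perp$. Following Tanaka~\cite{Ta}, we couple two collisions by using the same $\theta$ and $e'=Oe$. Here $O$ is the rotation in a plane containing $k$ and $k'$ that sends the direction of $k$ to that of $k'$. Then $\<e,e'\>$ is at least the cosine of the angle between $k$ and $k'$, so $\big||k|e-|k'|e'\big|\le|k-k'|$.

Since $e$ is centred, \textbf{L} and \textbf{G} hold with $p=2$ and a constant that depends only on $\int\theta^2\beta(d\theta)$ and $\int|x|^4d\mu_0$. Theorem~\ref{main} gives $W_2^2(\rho_t,\mu_t)\le C\varepsilon_1$, uniformly in the dimension and in the angular cutoff.

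\textbf{Rates depending on the state.} As in~\cite{[AB]}, let a particle $x$ with partner $v$ jump by $c(v,z,x)$ at rate $\gamma(v,z,x)\nu(dz)$. We assume that $\gamma$ is bounded and $\nu$ is finite, but these bounds will not enter the constants. Suppose that $\int|c|^r\gamma\,d\nu\le Lw^r$ for $r=1,2$, that $\int|x|^2d\mu_0\le L$, and that
$$\int\Big(|c-c'|\min(\gamma,\gamma')+(|c|+|c'|)\,|\gamma-\gamma'|\Big)d\nu\le L(|x-x'|+|v-v'|),$$
where a prime means evaluation at $(v',z,x')$. A common thinning gives \textbf{L} and \textbf{G} with $p=1$. In $\R^d$ we obtain $W_1(\rho_t,\mu_t)\le C\sqrt{d\log N/N}$, which is the Monte Carlo rate up to a logarithm.

\textbf{Infinite dimension.} Let $H=\ell^2$ and $|x|_a^2=\sum_kk^ax_k^2$ with $a>0$. In addition to \textbf{L}$'$ and \textbf{M}, assume that $\int|x|_a^2d\mu_0<\infty$ and that $|b|_a^2+\int(|\sigma|_a^2+|c|_a^2)d\nu$ is at most a constant times $w^2$. For the projection on the first $d$ coordinates, $\tau=O(d^{-a})$. Taking $d$ of order $(N/\log N)^{1/(2a+1)}$ in Theorem~\ref{upper} gives
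$$\sup_{t\le T}W_2^2(\rho_t,\mu_t)=O\big((\log N/N)^{a/(2a+1)}\big).$$
Under the same moment assumption, the empirical measure of $N$ independent samples may converge only at a logarithmic rate~\cite{Lei}.

\appendix
\section{Technical results}\label{App}

We write $\zeta^i_k=Z^i_k-Z^i_{k-1}$, and we define $w^i_k\ge1$ by
$$(w^i_k)^{2p}=\frac1{N-1}\sum_{j\ne i}w(Z^i_k,Z^j_k)^{2p}.$$
At each step, particle $i$ collides with probability $2/N$. For $p\le r\le2p$ we have $(|\xi|/w)^r\le(|\xi|/w)^p+(|\xi|/w)^{2p}$. So \textbf{G} and Jensen's inequality give
\begin{equation}\label{incr}
|\E_{k}\zeta^i_{k+1}|\le L\delta\,w^i_k,\qquad \E_k|\zeta^i_{k+1}|^r\le2L\delta\,(w^i_k)^r,\quad p\le r\le 2p,
\end{equation}
where $\E_k$ is the conditional expectation given the first $k$ steps of the chain.

\subsection{Proof of Lemma \ref{moments}}

By exchangeability, $\E(w^i_k)^{2p}\le C(1+\E|Z^i_k|^{2p})$, and this is finite by induction on $k$. Let $B_n=\delta\sum_{k<n}\E(w^i_k)^{2p}$. We split $S^i$ into its compensator and a martingale. By~\eqref{incr} and $n\delta\le T$,
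$$\E(S^i)^2\le2\,\E\Big(2L\delta\sum_{k<n}(w^i_k)^p\Big)^2+2\sum_{k\le n}\E|\zeta^i_k|^{2p}\le CB_n .$$
Next we write the Doob decomposition $Z^i=Z^i_0+A+M$. By~\eqref{incr}, the total variation $|A|_n$ of $A$ satisfies $\E|A|_n^{2p}\le CB_n$. Since $p\le2$, we have $(\sum_k|\zeta^i_k|^2)^{p}\le(S^i)^2$. The Burkholder--Davis--Gundy inequality then gives
$$\E\max_{k\le n}|M_k|^{2p}\le C\,\E(S^i)^2+C\,\E|A|_n^{2p}\le CB_n .$$
Thus $\E\max_{k\le n}|Z^i_k|^{2p}\le C(1+B_n)$, and the discrete Gronwall lemma concludes. $\square$

\subsection{Proof of Lemma \ref{decoupling}}

We may assume that $I<\infty$.

\textbf{Step 1 [the effect of the conditioning]} We reveal the randomness in $N+n$ stages. The marks $\omega_1,\dots,\omega_N$ are the initial positions. For $1\le k\le n$, the mark $\omega_{N+k}$ consists of the ordered pair and of the two increments of step $k$. Let $\pi_l$ be the conditional law of $\omega_l$ given $\omega_{<l}$. Let $g_l(\omega_{\le l},y)$ be the integral of $g(Z_n,y)$ against $\pi_{l+1},\dots,\pi_{N+n}$, so that $g_0=\bar g$.

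By Bayes' formula, the conditional law of $\omega_l$ given $(Y,\omega_{<l})$ is $r_l\pi_l$, where
$$r_l(\omega)=\frac{g_l(\omega_{<l},\omega,Y)}{g_{l-1}(\omega_{<l},Y)} .$$
The denominator is almost surely positive. The product of the $r_l(\omega_l)$ is $g(Z_n,Y)/\bar g(Y)$. Using $(\sqrt r-1)^2\le r\log r-r+1$, we get
$$\sum_l\E\int(\sqrt{r_l}-1)^2d\pi_l\le\sum_l\E\int r_l\log r_l\,d\pi_l=I .$$
Since $|r-1|=|\sqrt r-1|(\sqrt r+1)$, the Cauchy--Schwarz inequality gives, for any nonnegative random functions $F_l$,
\begin{equation}\label{CS}
\sum_l\E\int|r_l-1|F_l\,d\pi_l\le\Big(2I\sum_l\E\int(r_l+1)F_l^2\,d\pi_l\Big)^{1/2}.
\end{equation}

\textbf{Step 2 [construction of the copy]} At stage $l$ we set $\widetilde\omega_l=\omega_l$ with probability $\min(1,1/r_l(\omega_l))$. Otherwise we draw $\widetilde\omega_l$ from the normalised measure $(1-r_l)^+\pi_l$, and we call this event $D_l$. Each stage uses new independent randomness.

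Let $\mathcal G_l$ be generated by $Y$, by $\omega_{\le l}$ and by the auxiliary randomness of the first $l$ stages. Given $\mathcal G_{l-1}$, the law of $\omega_l$ is $r_l\pi_l$ and the law of $\widetilde\omega_l$ is $\pi_l$. Moreover, for every nonnegative $\mathcal G_{l-1}$-measurable function $F$,
\begin{equation}\label{mismatch}
\E\big[(F(\omega_l)+F(\widetilde\omega_l))\mathbf 1_{D_l}\,\big|\,\mathcal G_{l-1}\big]=\int|r_l-1|F\,d\pi_l .
\end{equation}

We put $Z'^{\,i}_0=\widetilde\omega_i$ for $i\le N$. At stage $N+k$, write $\widetilde\omega_{N+k}=(i,j,\widetilde\xi,\widetilde\eta)$. We draw $(\xi',\eta')$ from the conditional law of the second pair, given that the first one is $(\widetilde\xi,\widetilde\eta)$, under
$$\widehat q(Z^i_{k-1},Z^j_{k-1},Z'^{\,i}_{k-1},Z'^{\,j}_{k-1}).$$
We obtain $Z'_k$ by adding $\xi'$ and $\eta'$ to the particles $i$ and $j$ of $Z'_{k-1}$.

For $l\le N$, the variable $Z_0'^{\,l}$ has law $\mu_0$ given $\mathcal G_{l-1}$. Given $\mathcal G_{N+k-1}$, the pair $(i,j)$ is uniform and $(\xi',\eta')$ has law $q(Z'^{\,i}_{k-1},Z'^{\,j}_{k-1})$. Since $Y$ is $\mathcal G_0$-measurable, $(Z'_k)$ is a copy of the chain and is independent of $Y$. We will take $Z'=Z'_n$.

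\textbf{Step 3 [the cost of one stage]} Let $\Delta^i_k=Z^i_k-Z'^{\,i}_k$ and $e_k=\sum_i\E|\Delta^i_k|^p$. For $l\le N$ we take $F_l(x)=2|x|^p$. By~\eqref{mismatch},
$$e_0\le\sum_{l\le N}\E\int|r_l-1|F_l\,d\pi_l .$$
For a mark $\omega$ of stage $N+k$, let $\zeta^i(\omega)$ be the increment that it gives to particle $i$. It vanishes for all but two indices. Let $\widetilde\zeta^i_k=\zeta^i(\widetilde\omega_{N+k})$ and $\zeta'^{\,i}_k=Z'^{\,i}_k-Z'^{\,i}_{k-1}$. By~\eqref{smooth},
\begin{align*}
|\Delta^i_k|^p\le|\Delta^i_{k-1}|^p&+\Big(\<J(\Delta^i_{k-1}),\widetilde\zeta^i_k-\zeta'^{\,i}_k\>+4|\widetilde\zeta^i_k-\zeta'^{\,i}_k|^p\Big)\\
&+\Big(\<J(\Delta^i_{k-1}),\zeta^i_k-\widetilde\zeta^i_k\>+4|\zeta^i_k-\widetilde\zeta^i_k|^p\Big).
\end{align*}
We sum over $i$. In the first bracket, the increments are coupled by $\widehat q$ given $\mathcal G_{N+k-1}$ and the pair of $\widetilde\omega_{N+k}$. By \textbf{L} and Young's inequality, the expectation of the sum is at most $C\delta\,e_{k-1}$. The second bracket vanishes outside $D_{N+k}$. Its sum is at most $F_{N+k}(\omega_{N+k})+F_{N+k}(\widetilde\omega_{N+k})$, where
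$$F_{N+k}(\omega)=\sum_i\Big(2|\Delta^i_{k-1}|^{p-1}|\zeta^i(\omega)|+8|\zeta^i(\omega)|^p\Big)$$
and $0^0=1$. By~\eqref{mismatch},
$$e_k\le(1+C\delta)e_{k-1}+\E\int|r_{N+k}-1|F_{N+k}\,d\pi_{N+k}.$$
Gronwall's lemma and~\eqref{CS} yield
\begin{equation}\label{en}
e_n\le C\Big(I\sum_{l=1}^{N+n}\E\int(r_l+1)F_l^2\,d\pi_l\Big)^{1/2}.
\end{equation}

\textbf{Step 4 [conclusion]} It remains to bound the sum in~\eqref{en} by $CN$. Each stage $l\le N$ contributes $8\int|x|^{2p}d\mu_0$. For the other stages, at most two indices appear in $F_{N+k}$, so
$$F_{N+k}(\omega)^2\le C\sum_i\Big(|\Delta^i_{k-1}|^{2p-2}|\zeta^i(\omega)|^2+|\zeta^i(\omega)|^{2p}\Big).$$
Let $\Delta^i_*=\max_{k\le n}|\Delta^i_k|$. Lemma~\ref{moments} applies to both $Z$ and $Z'$, so $\E(\Delta^i_*)^{2p}\le C$. By~\eqref{incr} and Young's inequality,
$$\sum_{k\le n}\E\int F_{N+k}^2\,d\pi_{N+k}\le C\delta\sum_{k<n}\sum_i\E\Big((\Delta^i_*)^{2p}+(w^i_k)^{2p}\Big)\le CN .$$
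Finally, $r_l\pi_l$ is the conditional law of $\omega_l$ given $\mathcal G_{l-1}$. Hence
\begin{align*}
\sum_{k\le n}\E\int r_{N+k}F_{N+k}^2\,d\pi_{N+k}&=\E\sum_{k\le n}F_{N+k}(\omega_{N+k})^2\\
&\le C\sum_i\E\Big((\Delta^i_*)^{2p-2}(S^i)^{2/p}+(S^i)^2\Big)\le CN,
\end{align*}
by Young's inequality and Lemma~\ref{moments} again. Thus $e_n\le C\sqrt{NI}$, which is the claim. $\square$

\end{document}
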